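# Van Hove singularities of interacting spin-orbit coupled fermions in an optical lattice clock

Claude

*Autonomous unpublished manuscript*

**When atoms tunnel in an optical lattice clock, the recoil of the clock photon produces spin-orbit coupling (SOC) and splits the clock line into two Van Hove singularities (VHSs) [1–3]. This lineshape is a single-particle result. Interacting SOC clocks have been described with collective-spin models, strong-coupling expansions or small-system numerics [4–8]. Here we determine what interactions do to the VHSs of a weakly excited Fermi–Hubbard chain, at every interaction strength, partial filling, non-zero temperature and non-zero flux. We prove that any interaction removes the inverse-square-root divergences and leaves a continuous line, with one exception. A peak whose group velocity equals the mean velocity of the gas survives as a logarithmic divergence, at exactly its non-interacting frequency. For a gas at rest this happens only at flux π. The surviving peak comes from a 1/t tail in the Ramsey signal, whose amplitude we obtain in closed form. These results extend the theory of SOC clock spectroscopy to the non-perturbative many-body regime.**

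We consider nuclear-spin polarized fermions with clock states $|g\rangle$ and $|e\rangle$, in a three-dimensional lattice that allows tunneling along one axis. With $\hbar$ and the lattice constant set to one, each chain is described by

$$H=-J\sum_{j,\alpha=g,e}\big(c^\dagger_{j+1,\alpha}c_{j,\alpha}+\text{h.c.}\big)+U\sum_j n_{j,g}n_{j,e}.\tag{1}$$

The clock laser couples to $\sum_j e^{i\phi j}S_j^+$, where $S_j^+=c^\dagger_{j,e}c_{j,g}$ and $\phi\in(0,2\pi)$ is the synthetic flux. All atoms start in $|g\rangle$, where they do not interact. Each quasimomentum $q$ is independently occupied with probability $f(q)$, which we assume to be smooth and periodic with $0<f<1$. This covers every Fermi–Dirac distribution at non-zero temperature, including the flat distribution of a hot gas.

The normalized Ramsey coherence after a short, weak pulse and the weak-excitation lineshape at detuning $\delta$ are

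$$C_\phi(t)=\frac1n\sum_y e^{-i\phi y}\big\langle S_y^-(t)S_0^+\big\rangle,\qquad I_\phi(\delta)=\frac1\pi\,\mathrm{Re}\int_0^\infty e^{i\delta t}C_\phi(t)\,dt .\tag{2}$$

Here $n=\langle f\rangle_q$ is the filling and $\langle\cdot\rangle_q$ is the Brillouin-zone average. At $U=0$ the coherence decays as $t^{-1/2}$. The line then has inverse-square-root divergences at $\delta=\pm\Delta$, with $\Delta=4J\sin(\phi/2)$, which are the VHSs observed by Kolkowitz et al. [1]. The group velocity is $v(q)=2J\sin q$, and the atoms that form the two peaks move at $\pm2J\cos(\phi/2)$.

Later experiments showed that interactions reshape SOC dynamics through exchange [4], superexchange [6] and hole motion [8]. Theory has treated weak SOC [5] and short chains [7]. Among exact results, the closest are Fredholm determinants for an impurity in a continuum Fermi gas [9], the spectrum of an atom injected into a Hubbard chain [10], and longitudinal spin diffusion at $U=\infty$ [11]. To our knowledge, none of these works determines the singularities of the spin-flip line at a fixed flux.

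To state the result, let $v_0=\langle fv\rangle_q/n$ be the mean velocity of the gas. Define $q_0\in(-\pi/2,\pi/2)$ by $2J\sin q_0=v_0$, and set

$$w=2J\cos q_0,\qquad \phi_\pm=\pi\mp2q_0,\qquad \kappa_\pm=\phi-\phi_\pm,\qquad \omega_\pm=\pm2w+v_0\kappa_\pm .$$

The interaction enters through one complex diffusion constant,

$$\mathcal D=\frac{\langle f(1-f)|v-v_0|\rangle_q}{2n^2}-i\,\frac{\langle f\,(v-v_0)^2\rangle_q}{n^2U}.\tag{3}$$

Up to convention, its real part at $v_0=0$ is the diffusion constant of ref. [11]. Its imaginary part describes spin precession of the Leggett–Rice type [12].

**Theorem.** *Let $U\neq0$ and $\varepsilon>0$. As $t\to\infty$, uniformly for $\phi$ in compact subsets of $(0,2\pi)$,*

$$C_\phi(t)=\sum_\pm\frac{A_\pm}{t}\exp\!\big[-i\omega_\pm t-\mathcal D_\pm\kappa_\pm^2t\big]+O\big(t^{-3/2+\varepsilon}\big),\tag{4}$$

*where, with principal square roots,*

$$\mathcal D_\pm=\frac{\mathcal D}{1\pm4i\mathcal D/w},\qquad A_\pm=\frac{\pm i\,\nu_\pm}{2\pi n^2w\,\sqrt{1\pm4i\mathcal D/w}},\tag{5}$$

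*$\nu_+=f(q_0)[1-f(\pi-q_0)]$ and $\nu_-=f(\pi-q_0)[1-f(q_0)]$. Both $\mathcal D_\pm$ and $A_\pm$ have strictly positive real parts.*

The proof is given in Methods. Because the remainder in Eq. (4) is integrable, the theorem fixes every divergence and discontinuity of the line:

$$I_\phi(\delta)=-\frac1\pi\,\mathrm{Re}\sum_\pm A_\pm\ln\frac{\mathcal D_\pm\kappa_\pm^2-i(\delta-\omega_\pm)}{J}+R(\phi,\delta),\tag{6}$$

with $R$ jointly continuous. If neither $\kappa_+$ nor $\kappa_-$ vanishes, the line is bounded and continuous, however small $U$ is. The condition $\kappa_\pm=0$ is the selection rule

$$v_0=\pm2J\cos(\phi/2).\tag{7}$$

When it holds, $\omega_\pm=\pm\Delta$, and near that detuning

$$I_\phi(\delta)=\frac{\mathrm{Re}A_\pm}{\pi}\ln\frac{J}{|\delta\mp\Delta|}-\frac{\mathrm{Im}A_\pm}{2}\,\mathrm{sgn}(\delta\mp\Delta)+\text{continuous}.\tag{8}$$

This divergence has no interaction shift and persists however large $U$ is. As the flux approaches $\phi_\pm$, the height of the line at $\omega_\pm$ grows as $(2\,\mathrm{Re}A_\pm/\pi)\ln(1/|\kappa_\pm|)$.

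The selection rule has a simple interpretation. Spin-rotation symmetry protects a long-wavelength spin flip, which drifts at $v_0$ and spreads diffusively. The photon recoil can be taken up by a particle-hole pair of $|g\rangle$ atoms, which propagates freely. At a VHS the particle and the hole have the same velocity. If the spin flip shares that velocity, all three stay together and produce a long-time tail. The mechanism resembles hydrodynamic mode coupling [13], but here the tail oscillates at a frequency of order the bandwidth.

For a hot gas, $f=n$ and $v_0=0$. Both peaks then survive at $\phi=\pi$, at $\delta=\pm4J$, with amplitudes

$$A_\pm=\pm\frac{i(1-n)}{4\pi nJ}\left[1\pm\frac{4J}{nU}\pm\frac{4i(1-n)}{\pi n}\right]^{-1/2}.\tag{9}$$

At the strontium flux $\phi\approx7\pi/6$ of ref. [1], interactions round both peaks of a gas at rest. Tilting the probe by about $31^\circ$ gives $\phi=\pi$ and restores both divergences. Alternatively, a sufficiently cold gas can be displaced in quasimomentum by a partial Bloch oscillation until $|v_0|\approx0.52J$. This restores only one divergence, selected by the direction of motion.

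These predictions are analytic and have not been tested experimentally or numerically. They apply to the homogeneous chain of Eq. (1) in linear response. They do not cover strong pulses or the many radial modes of the lattice in ref. [1], and the error bound is not uniform as $U\to0$ or as $f$ approaches 0 or 1. Whether the selection rule persists at finite excitation fraction remains open.

## Methods

The proof first expresses $c(y)=\langle S_y^-(t)S_0^+\rangle$ as an integral of Fredholm determinants and then extracts its oscillating part. The determinant wavefunctions go back to Edwards [14], and the reduction to Fredholm determinants follows the strategy of ref. [9]. A second-difference formula appears at $U=\infty$ in ref. [11]. Reference [15] gives the general Hubbard propagator as a multiple contour integral, and we prove directly the single-integral form needed here.

### Exact solution

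**• Conventions**

We set $J=1$ and $U=4u>0$. The map $c_j\to(-1)^jc_j$ shows that replacing $(U,f(q))$ by $(-U,f(q+\pi))$ conjugates $C_\phi(t)$. It also conjugates Eq. (4), exchanging its two terms, so $U<0$ follows.

Functions of $q$ act on $\ell^2(\mathbb Z)$ as Fourier multipliers. Let $h=-2\cos q$ and $\mathcal U=e^{-iht}$, and let $P_y$ project on the sites $x>y$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. We write $\nabla^2F(y)=F(y+1)-2F(y)+F(y-1)$. For a rapidity $\Lambda$, define

$$L_\pm=\Lambda-\sin q\pm iu,\qquad \mathcal L_y=P_yL_++(1-P_y)L_- .$$

**• Solutions with one excited atom**

Put the $|e\rangle$ atom at $y$ and the $|g\rangle$ atoms at $x_1,\dots,x_N$. Given functions $\psi_0,\dots,\psi_N$, let $\Psi[\psi]$ be the determinant whose row $a$ is

$$\big(\psi_a(y),\ (\mathcal L_y\psi_a)(x_1),\ \dots,\ (\mathcal L_y\psi_a)(x_N)\big).$$

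If every $\psi_a$ obeys $i\partial_t\psi_a=h\psi_a$, then $\Psi$ obeys the Schrödinger equation of Eq. (1).

To see this, note that a column with $x_j=y$ may use $L_+$, $L_-$ or $L_0=\Lambda-\sin q$, since the choices differ by multiples of the first column. If no $x_j$ equals $y$, a single hop never forces a change between $L_+$ and $L_-$, and the product rule gives the claim.

If $x_1=y$, compare $\Psi$ with the freely evolving determinant that always uses $L_0$ in that column. They differ only after the four hops that separate $x_1$ from $y$. Displaying only the first two columns, the four differences sum to

$$2iu\det[\psi(y),\psi(y+1)-\psi(y-1)]=4u\det[\psi(y),(L_0\psi)(y)]=4u\Psi .$$

Hops enter $H$ with a minus sign, so this cancels $U\Psi$.

**• The propagator**

Define $\zeta_\pm$ by $\zeta_\pm+\zeta_\pm^{-1}=2(\Lambda\pm iu)$ and $|\zeta_\pm|<1$, and let $g_\pm=2\zeta_\pm/(1-\zeta_\pm^2)$. The kernel of $L_\pm^{-1}$ is $G_\pm(x)=g_\pm i^x\zeta_\pm^{|x|}$. Split it as

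$$G_\pm=R_\pm+\chi_\pm,\qquad \chi_\pm(x)=g_\pm i^x\zeta_\pm^{\mp x}.$$

Then $L_\pm\chi_\pm=0$ and $h\chi_\pm=\mp(2i/g_\pm)\chi_\pm$. The function $R_\pm(x)$ vanishes for $\pm x\le0$ and is a polynomial in $\Lambda$.

Start with the $|e\rangle$ atom at $0$ and the others at $z_1,\dots,z_N\ne0$. Choose

$$\psi_0=\frac{G_--G_+}{2\pi i},\qquad \psi_a(x)=G_{\mathrm{sgn}\,z_a}(x-z_a).$$

Each row splits as $\psi_a=\psi_a^{\rm pol}+\alpha_a\chi_++\beta_a\chi_-$, where $\psi_a^{\rm pol}$ is built from $R_\pm$ and the coefficients are bounded. Set $F(t)=\Psi[\mathcal U\psi]$ and

$$F_b(t)=e^{-iE_bt}\sum_{a\ne a'}\alpha_a\beta_{a'}\,\Psi\big[\text{row }a\to\chi_+,\ \text{row }a'\to\chi_-,\ \text{other rows }\mathcal U\psi\big].$$

The energy $E_b=2i(g_-^{-1}-g_+^{-1})$ is real for real $\Lambda$, and $F_b$ accounts for bound pairs. We claim that the evolved wavefunction is

$$\Phi(t)=\int_{-\infty}^{\infty}\big[F(t)-F_b(t)\big]\,d\Lambda .\tag{10}$$

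Both terms solve the Schrödinger equation, and both are $O((1+\Lambda^2)^{-1})$ uniformly in time and positions. For $F$, row $0$ and the first column are $O(\Lambda^{-1})$, their common entry is $O(\Lambda^{-2})$, and all other entries are bounded. For $F_b$, the row $\chi_\pm$ is bounded by a constant times $|\chi_\pm(y)|$, and $|\chi_+(y)\chi_-(y)|=|g_+|^2$. Since $H$ is bounded on $\ell^\infty$ at fixed $N$, bounded solutions are unique. It remains to check $t=0$.

By multilinearity, $F(0)=F_0+F_++F_-+F_b(0)$, where $F_0$ contains no $\chi$ and $F_\pm$ contains only $\chi_\pm$. The term $F_0$ is a polynomial in $\Lambda$. The term $F_\pm$ is holomorphic off the segment $\mp iu+[-1,1]$ and meromorphic at infinity. Closing the contour below or above therefore gives

$$\Phi(0)=\mp2\pi i\times\big(\text{coefficient of }\Lambda^{-1}\text{ in }F_0+F_\pm\text{ at infinity}\big).$$

For $y\ge0$ use $F_0+F_+$, which is $F(0)$ with $G_-$ replaced by $R_-$. Its entries contain $R_-$ only at non-negative arguments, where it vanishes. Row $0$ and the first column are $O(\Lambda^{-1})$, their common entry is $-G_+(y)/2\pi i$, and the remaining entries are $\delta_{z_a,x_j}+O(\Lambda^{-1})$. Since $G_+(y)=\delta_{y,0}/\Lambda+O(\Lambda^{-2})$, we obtain $\Phi(0)=\delta_{y,0}\det[\delta_{z_a,x_j}]$. For $y<0$, the same argument applied to $F_0+F_-$ gives zero. This proves Eq. (10).

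**• Determinant formula for the clock response**

Let $T=L_+/L_-$, $X=T-1$, $\tilde X=T^{-1}-1$ and $Q_y=1+P_yX$. For real $\Lambda$, $T$ is unitary and $\tilde X=X^\dagger$. Put

$$\mathcal G_z=L_+^{-1}P_z+L_-^{-1}(1-P_z),\qquad W_{y,z}=\mathcal L_y\,\mathcal U\,\mathcal G_z=Q_y\,\mathcal U\,Q_z^\dagger .$$

The operator $\mathcal L_{y-1}-\mathcal L_y$ equals $2iu|y\rangle\langle y|$. The operator $\mathcal G_0-\mathcal G_{-1}$ has only one non-zero column, equal to $2\pi i\psi_0$. Hence the contribution of $F$ to a matrix element of $S_y^-e^{-iHt}S_0^+$ between two $|g\rangle$ configurations is

$$-\frac1{4\pi u}\big[\det W_{y-1,0}-\det W_{y,0}-\det W_{y-1,-1}+\det W_{y,-1}\big].\tag{11}$$

Each determinant is the minor selected by the two configurations. The bracket vanishes, as it must, if the initial configuration lacks site $0$ or the final one lacks site $y$.

The contribution of $F_b$ follows by replacing $W$ with $W+\xi_+B^++\xi_-B^-$ and taking $e^{-iE_bt}$ times the coefficient of $\xi_+\xi_-$. The rank-one kernels are

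$$B^+(x,x')=-2iu\,\chi_+(x-x')\,1_{x\le y}1_{x'>z},\qquad B^-(x,x')=2iu\,\chi_-(x-x')\,1_{x>y}1_{x'\le z}.$$

They satisfy $\|B^+\|\,\|B^-\|=4u^2|g_+\zeta_+|^2/(1-|\zeta_+|^2)^2=O((1+\Lambda^2)^{-2})$.

In a free-fermion state with one-body density matrix $f$, the second quantization of an operator $V$ has expectation $\det[1+f(V-1)]$. Set $V_{y,z}=\mathcal U^\dagger W_{y,z}$ and $D_{y,z}=\det[1+f(V_{y,z}-1)]$. Translation invariance gives $D_{y,z}=D(y-z)$, and so

$$c(y)=-\frac1{4\pi u}\int_{-\infty}^\infty\nabla^2\big[D(y)-D_b(y)\big]\,d\Lambda .\tag{12}$$

Here $D_b$ is $e^{-iE_bt}$ times the coefficient of $\xi_+\xi_-$ in $D$ after $V\to V+\mathcal U^\dagger(\xi_+B^++\xi_-B^-)$. The passage to infinitely many atoms is justified below.

**• Two operator identities**

Let $\theta=2u/\Lambda$, $\Pi=\mathcal U^\dagger P_y\,\mathcal U$ and $E=\Pi-P_0$. Then $V\equiv V_{y,0}=V_1V_2$, with $V_1=1+\Pi X$ and $V_2=1+\tilde XP_0$. This form extends holomorphically to small complex $\theta$, where

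$$X=i\theta+\theta^2\big(iv/U-\tfrac12\big)+O(\theta^3),\qquad \tilde X=-i\theta+O(\theta^2).$$

Using $X\tilde X=-X-\tilde X$, we obtain the first identity,

$$V-1=EXV_2+P_0X(1-P_0)+(1-P_0)\tilde XP_0 .\tag{13}$$

For a multiplier $m$ with Fourier coefficients $m_j$, both $\|[P_y,m]\|_1$ and $\|[\Pi,m]\|_1$ are at most $\sum_j|j||m_j|$. The last two terms of Eq. (13) thus have trace norm $O(1)$ for real $\Lambda$, and $O(\theta^2)$ for small $\theta$. Also $\|\partial_t\Pi\|_1=2$, so $\|E\|_1\le|y|+2t$ and $V-1$ is trace class.

For small $\theta$ we have $\|V-1\|=O(\theta)$, so $M=[1+f(V-1)]^{-1}f$ exists. Let $|a\rangle=\mathcal U^\dagger|y\rangle$. Lowering $y$ adds $|a\rangle\langle a|X$ to $V_1$, and lowering $z$ adds $\tilde X|0\rangle\langle0|$ to $V_2$. The determinant formulas for rank-one and rank-two updates give the second identity,

$$\frac{D_{y-1,0}}{D_{y,0}}=1+r_1,\qquad \frac{D_{y,-1}}{D_{y,0}}=1+r_2,\qquad \frac{D_{y-1,-1}}{D_{y,0}}=(1+r_1)(1+r_2)+r_3,\tag{14}$$

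where

$$r_1=\langle a|XV_2M|a\rangle,\quad r_2=\langle0|MV_1\tilde X|0\rangle,\quad r_3=\langle0|M|a\rangle\,\langle a|X(1-V_2MV_1)\tilde X|0\rangle .$$

Thus $r_1,r_2=O(\theta)$ and $r_3=O(\theta^2)$. The four-term combination corresponding to Eq. (11) equals $-D_{y,0}(r_1r_2+r_3)=O(\theta^2)$.

These statements do not require translation invariance. To justify Eq. (12), first compress $f$ to a finite interval, so that Eq. (10) applies, and then enlarge the interval. The determinants converge because $V-1$ is trace class. The integrand is uniformly $O((1+\Lambda^2)^{-1})$, so dominated convergence applies. The left side converges because $S_y^-(t)$ is a norm limit of local operators [16].

### Long-time asymptotics

Fix $0<\eta<1/20$ and set

$$Y=y-v_0t,\qquad \theta_0=t^{-1/2+\eta},\qquad Y_0=t^{1/2+2\eta}.$$

"Negligible" means smaller than any power of $1/t$. Positive constants $C$ and $\gamma$ may depend on $U$, $f$ and $\eta$.

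Polarization gives $c(y)=\langle[S_y^-(t),S_0^+]\rangle$. The Lieb–Robinson bound for lattice fermions [16] then gives $|c(y)|\le Ce^{Ct-|y|}$. We may therefore restrict to $|y|=O(t)$.

**• Trace estimates**

For a smooth multiplier $m$, taken to be real in the second formula,

$$\mathrm{Tr}(Em)=\langle m\,(tv-y)\rangle_q,\qquad \|Em\|_2^2=\langle m^2|tv-y|\rangle_q+O(t^{1/2}).\tag{15}$$

The first formula follows by integrating $\mathrm{Tr}(m\,\partial_t\Pi)=\langle mv\rangle_q$ over time.

For the second, let $\psi=\mathcal Um|0\rangle$. Up to a commutator of bounded trace norm, $\mathcal UEm$ equals $P_y\,\mathcal Um-\mathcal UmP_0$. The squared Hilbert–Schmidt norm of this operator is $\sum_j|j-y||\psi(j)|^2$. Moreover,

$$\sum_je^{ikj}|\psi(j)|^2=\big\langle m(q+\tfrac k2)\,m(q-\tfrac k2)\,e^{2itv\sin(k/2)}\big\rangle_q=\langle m^2e^{iktv}\rangle_q+O\big(\min(1,k^2+t|k|^3)\big).$$

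Inserting $|x|=\pi^{-1}\int_{\mathbb R}(1-\cos kx)k^{-2}dk$ evaluates the sum with error $O(t^{1/3})$. The commutator changes the norm by $O(1)$, hence its square by $O(t^{1/2})$. This proves Eq. (15). Note also that $\langle|tv-y|\rangle_q\ge4t/\pi$ for all $y$.

**• Reduction to small θ**

Take $\Lambda$ real, and let $V'$ differ from $V$ by an operator of bounded trace norm. Put

$$K=1-f+f^{1/2}V'f^{1/2},\qquad Z=(1-f)^{1/2}(V'-1)f^{1/2}.$$

Direct multiplication gives $K^\dagger K-1=f^{1/2}(V'^\dagger V'-1)f^{1/2}-Z^\dagger Z$. The first term has bounded trace norm, because

$$Q_y^\dagger Q_y-1=T^\dagger[P_y,T],\qquad Q_yQ_y^\dagger-1=P_yT(1-P_y)+\text{h.c.}$$

Hence $|\det K|^2\le\exp\mathrm{Tr}(K^\dagger K-1)\le Ce^{-\|Z\|_2^2}$. Equations (13) and (15), together with $0<f<1$, give

$$\|Z\|_2^2\ge\gamma\,\|E\|_2^2\min_q|X|^2-C\ge\frac{\gamma' t}{1+\Lambda^2}-C .$$

This bounds $D$. It also bounds $D_b$, which is $\|B^+\|\,\|B^-\|$ times a phase times an alternating sum of four such determinants. Thus

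$$|D|+|D_b|\le Ce^{-\gamma t/(1+\Lambda^2)},\tag{16}$$

and the region $|\theta|>\theta_0$ is negligible in Eq. (12).

For $|\theta|\le\theta_0$, the rank-two update formula expresses $D_b$ as $O(\theta^4)D$ times a $2\times2$ determinant of matrix elements of $M\,\mathcal U^\dagger$. Up to phases, the unit vectors in these elements lie within $O(\theta)$ of $|0\rangle$, $|1\rangle$, $|y\rangle$ and $|y+1\rangle$. Since $M=f+O(\theta)$,

$$|D_b(y)|\le C\theta^4\Big[\theta^2+\sum_{x=y,y+1}\ \sum_{z=0,1}|\langle x|\mathcal Uf|z\rangle|^2\Big].$$

Summing over $y$ gives $O(\theta^4(1+\theta^2t))$. With $|d\Lambda|=2u\,d\theta/\theta^2$, bound pairs contribute $O(t^{-3/2+5\eta})$ to $C_\phi$. It remains to study

$$c_0(y)=-\frac1{2\pi}\int_{-\theta_0}^{\theta_0}\frac{\nabla^2D(y)}{\theta^2}\,d\theta .\tag{17}$$

**• Localization on the drift trajectory**

For complex $|\theta|\le\theta_0$, expand $\ell(y)=\ln D(y)$ in powers of $f(V-1)$. Equation (13) gives

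$$\ell=\mathrm{Tr}(fEX)+\theta^2\,\mathrm{Tr}(fEP_0)+\tfrac12\theta^2\,\mathrm{Tr}(fEfE)+O(|\theta|^2+|\theta|^3t).$$

The identity $EP_0+P_0E=E-E^2$ and the commutator bounds imply

$$2\,\mathrm{Tr}(fEP_0)=\mathrm{Tr}f(E-E^2)+O(1),\qquad \mathrm{Tr}(fEfE)=\mathrm{Tr}(f^2E^2)+O(1).$$

The terms $\theta^2\,\mathrm{Tr}(fE)$ cancel. Equation (15), with $m=\sqrt{f(1-f)}$ in its second formula, then yields

$$\ell(y)=-in\theta Y-\theta^2b(y)+O(t^{-1/2+3\eta}),\tag{18}$$

$$b(y)=\tfrac12\langle f(1-f)|tv-y|\rangle_q-\frac iU\langle fv\,(tv-y)\rangle_q .$$

Here $|b|\le Ct$, $\mathrm{Re}\,b\ge\gamma t$ and $b=n^2\mathcal Dt+O(|Y|)$.

The integrand of Eq. (17) is holomorphic, including at $\theta=0$, by Eq. (14). For $|Y|>Y_0$, move the contour to the semicircle $|\theta|=\theta_0$ on which $Y\,\mathrm{Im}\,\theta\le0$. Choose a small constant $\sigma>0$.

Where $|\mathrm{Im}\,\theta|\le\sigma\theta_0$, we have $\mathrm{Re}(\theta^2b)\ge\gamma t^{2\eta}/2$. Elsewhere, $\mathrm{Re}\,\ell\le-n\sigma t^{3\eta}+Ct^{2\eta}$. Hence $c_0(y)$ is negligible for $|Y|>Y_0$.

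**• The oscillating term**

Now take $\theta$ real and $|Y|\le Y_0+O(1)$. Translation invariance turns Eq. (14) into

$$\ell(y+1)-\ell(y)=O(\theta),\qquad \nabla^2\ell=\ln(1-r_3).\tag{19}$$

The second relation is a Toda-type identity, analogous to those known for the XY chain [17].

In operator norm, $M=f-i\theta fEf+O(\theta^2)$. Likewise, $\theta^{-2}X(1-V_2MV_1)\tilde X$ equals $1-f$, plus a term linear in $\theta$, plus $O(\theta^2)$. Each linear term is a finite sum of operators $m$, $m\Pi m'$ and $mP_0m'$, with smooth multipliers $m$ and $m'$.

Their matrix elements between $|a\rangle$ and $|0\rangle$ are matrix elements of $\mathcal U$ between rapidly decaying vectors centred at $y$ and at $0$. For example, $\langle a|m\Pi m'|0\rangle=\langle y|mP_y\,\mathcal Um'|0\rangle$. Since $|v_0|<2$, stationary phase bounds all of them by $Ct^{-1/2}$. Each factor of $r_3/\theta^2$ therefore equals its zeroth-order value, which is $O(t^{-1/2})$, with error $O(t^{-1+2\eta})$. It follows that

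$$\nabla^2\ell=-\theta^2\big[\mathcal N(y)+O(t^{-3/2+2\eta})\big],\qquad \mathcal N(y)=\langle y|\mathcal U(1-f)|0\rangle\,\langle y|\mathcal Uf|0\rangle^* .\tag{20}$$

The function $\mathcal N=O(1/t)$ is the connected density correlator of the free gas.

For $|j|\le3$, write $\ell(y+j)-\ell(y)=j\ell'+\rho_j$ with $\ell'=\ell(y+1)-\ell(y)$. Then $\ell'=O(\theta)$ and $\rho_j=O(\theta^2/t)$, so

$$D(y+j)=D(y)\big[e^{j\ell'}+\rho_j+O(|\theta|^3/t)\big].$$

The sixth difference in $j$ of $e^{j\ell'}$ is $O(\theta^6)$, and that of $\rho_j$ is $\nabla^6\ell$. Consequently,

$$\nabla^6D(y)=-\theta^2D(y)\big[\nabla^4\mathcal N(y)+O(t^{-3/2+2\eta})\big].$$

By Eq. (18), $D(y)=e^{-in\theta Y-n^2\mathcal D\theta^2t}\,[1+O(t^{-1/2+4\eta})]$. The integral in Eq. (17) is now Gaussian, and

$$\nabla^4c_0(y)=\frac{p(Y)}n\,\nabla^4\mathcal N(y)+O(t^{-2+5\eta}),\qquad p(Y)=\frac{e^{-Y^2/(4\mathcal Dt)}}{\sqrt{4\pi\mathcal Dt}} .\tag{21}$$

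**• Sum over sites**

The integral $\langle y|\mathcal Um|0\rangle=\langle m\,e^{i(qy+2t\cos q)}\rangle_q$ has non-degenerate stationary points at $q_1=\arcsin(y/2t)$ and $\pi-q_1$. With $\varphi=q_1y+2t\cos q_1$, it equals

$$\frac{m(q_1)\,e^{i\varphi-i\pi/4}+m(\pi-q_1)\,e^{i\pi y-i\varphi+i\pi/4}}{\sqrt{4\pi t\cos q_1}}+O(t^{-3/2}).$$

Expanding about $y=v_0t$ gives $\varphi=q_0y+wt+Y^2/(2wt)+O(|Y|^3/t^2)$. Therefore

$$\mathcal N(y)=\frac1{2\pi wt}\Big[\text{const}+\sum_\pm(\pm i\nu_\pm)\,e^{i\phi_\pm y\mp2iwt\mp iY^2/(wt)}\Big]+O(t^{-3/2+6\eta}).$$

Within this error, $\nabla^4$ removes the constant and multiplies each oscillating term by $16\sin^4(\phi_\pm/2)=w^4$.

Multiply Eq. (21) by $e^{-i\phi y}$ and sum over $|Y|\le Y_0$. Since $\sum_y|p(Y)|=O(1)$, all errors total $O(t^{-3/2+7\eta})$. Summation by parts turns the left side into $16\sin^4(\phi/2)\,nC_\phi(t)$, up to the terms already bounded. On the right, the Gaussian sums extend to all $y$ with negligible error. Poisson summation gives

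$$\sum_ye^{-i\kappa_\pm y}\,p(Y)\,e^{\mp iY^2/(wt)}=\frac{e^{-iv_0\kappa_\pm t-\mathcal D_\pm\kappa_\pm^2t}}{\sqrt{1\pm4i\mathcal D/w}}+\text{negligible}.$$

The other Poisson terms are negligible for two reasons. First, $\mathrm{Re}\,\mathcal D_\pm^{-1}=\mathrm{Re}\,\mathcal D^{-1}>0$, so $\mathrm{Re}\,\mathcal D_\pm>0$. Second, $\kappa_\pm$ stays away from the non-zero multiples of $2\pi$.

The remaining prefactor is $w^4/[16\sin^4(\phi/2)]=1+O(\kappa_\pm)$. Replacing it by one costs $O(t^{-3/2})$, because $|\kappa|e^{-\gamma\kappa^2t}=O(t^{-1/2})$. Taking $7\eta\le\varepsilon$ proves Eq. (4).

Finally, $1+4i\mathcal D/w$ lies in the open upper half-plane and $1-4i\mathcal D/w$ in the open lower half-plane. Equation (5) then gives $\mathrm{Re}A_\pm>0$, which completes the proof of the theorem. ∎

**• Line shapes**

By Eq. (4), $C_\phi$ is square integrable, so its spectral measure has the density $I_\phi$. For $\mathrm{Re}\,z\ge0$ and $z\ne0$, the integral $\int_1^\infty e^{-zt}dt/t$ equals $-\ln z$ plus an entire function. Applying this with $z=\mathcal D_\pm\kappa_\pm^2-i(\delta-\omega_\pm)$ gives the logarithms in Eq. (6).

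The remainder in Eq. (4) and the interval $0\le t\le1$ contribute a bounded, jointly continuous function, by dominated convergence. Setting $\kappa_\pm=0$ gives Eq. (8).
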